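\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\FF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bA{\mathbb A}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\bg{\mathbf g}
\newcommand\bc{\mathbf c}
\DeclareMathOperator\str{str}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Gal{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On lattice models for counting points]{On statistical lattice models for counting points over finite fields}
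\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich proposed to express the numbers of solutions of systems of equations over the fields $\FF_{q^n}$ as partition functions of one lattice model with finitely many states, in which $n$ is the length of a periodic direction. We study this proposal for arbitrary systems, encoded by graphs, and for models whose reduction along that direction has non-negative Boltzmann weights. Our main result is that no such model exists, however many states are allowed: for every large $n$ the free energy per site is wrong by at least $(\log q)/34$ along some sequence of graphs. It follows from the proof that a model with complex weights can give the right counts only through cancellations which are exponential in the volume. We do not decide Kontsevich's higher-dimensional Weil conjecture itself, which concerns only tori and allows such cancellations.
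\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme of finite type over a finite field $\FF_q$. By Dwork's theorem \cite{Dwork}, the numbers $\#X(\FF_{q^n})$ are the supertraces of the powers of one operator on a finite-dimensional super vector space. In other words, they are the partition functions of a one-dimensional lattice model on the circles $\bZ/n\bZ$. In \cite[\S3]{Kontsevich}, Kontsevich proposed that this description should also be local in the equations of $X$. If $X$ is defined by placing a fixed equation at each vertex of a graph $\Gamma$, then $\#X(\FF_{q^n})$ should be the partition function on $\Gamma\times\bZ/n\bZ$ of a lattice model which depends neither on $\Gamma$ nor on $n$.

Each of the two field operations is local in this sense. Addition in $\FF_{q^n}$ is coordinatewise in a basis, and multiplication becomes addition with carries after taking discrete logarithms. Dwork's method treats both at once, but with infinite-dimensional $p$-adic spaces of states. A finite model would give an elementary explanation of the rationality of zeta functions and of exponential bounds for their degrees, such as Bombieri's \cite{Bombieri}.

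The goal of this article is to show that there is no such model in the sense of statistical mechanics, that is, with non-negative weights, and that there is not even an approximate one. We compare only partition functions. In particular, we assume no relation between the states of the model and the elements of the field, and the number of states per site is arbitrary.

Let us set up the objects involved. A \emph{graph} is a finite set $\Gamma$ with two permutations $\tau_1,\tau_2$. It has an edge of colour $i$ from $v$ to $\tau_iv$. Given finite sets $S_1,S_2$ and a function $w\colon(S_1\times S_2)^2\to\bC$, the \emph{partition function} is
\begin{equation}\label{eq:partition}
Z_w(\Gamma)=\sum_{s_1\colon\Gamma\to S_1}\ \sum_{s_2\colon\Gamma\to S_2}\ \prod_{v\in\Gamma}w\bigl(s_1(v),s_2(v);s_1(\tau_1v),s_2(\tau_2v)\bigr).
\end{equation}
Here $s_i(v)$ is the label of the edge of colour $i$ entering $v$. We consider two sources of weights.
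\begin{itemize}
\item A \emph{motivic model} consists of $\FF_q$-schemes $X_1,X_2$ of finite type and a closed subscheme $M\subseteq(X_1\times X_2)^2$. We write $Z_{M,n}$ for \eqref{eq:partition} when $S_i=X_i(\FF_{q^n})$ and $w$ is the indicator function of $M(\FF_{q^n})$. Thus $Z_{M,n}(\Gamma)$ counts the $\FF_{q^n}$-points of a scheme attached to $M$ and $\Gamma$.
\item A \emph{super lattice model} consists of finite-dimensional complex super vector spaces $V_1,V_2,V_3$ and an even endomorphism $R$ of $V_1\otimes V_2\otimes V_3$. Choose homogeneous bases $B_1,B_2$ of $V_1,V_2$ and put $\cB=(B_1\times B_2)^2$. Write $R=\sum_{\beta\in\cB}e_\beta\otimes R_\beta$, with matrix units $e_\beta$ and $R_\beta\in\End(V_3)$. The \emph{reduced weights} are
\[
r_n(\beta_1,\dots,\beta_n)=\str(R_{\beta_1}\cdots R_{\beta_n}).
\]
We regard $r_n$ as a function on $\cB^n=(B_1^n\times B_2^n)^2$. The partition function $Z_{R,n}(\Gamma)$ of $R$ on $\Gamma\times\bZ/n\bZ$ is the sum \eqref{eq:partition} for $w=r_n$, with a Koszul sign in front of each term. These signs are trivial if $V_1,V_2$ are purely even.
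\end{itemize}
The problem we study is whether for each $M$ there is an $R$ such that
\begin{equation}\label{eq:problem}
Z_{R,n}(\Gamma)=Z_{M,n}(\Gamma)\qquad\text{for all $n\geq1$ and all graphs $\Gamma$.}
\end{equation}
Call $R$ \emph{statistical} if $V_1,V_2$ are purely even and $r_n\geq0$ for all $n$. We allow $V_3$ to have an odd part and $R$ to have complex entries. This is already necessary in Dwork's theorem, where only the supertraces are non-negative.

Our main result answers the problem negatively for statistical models. We put $\log0=-\infty$.

\begin{thma}
For every $q$ there is a motivic model $M$ over $\FF_q$ with the following property. Let $R$ be a super lattice model, with any choice of the bases $B_1,B_2$, and let $n$ be sufficiently large in terms of these data. Let $w\geq0$ be any function with the same support as $r_n$. Then:
\begin{itemize}
\item[(i)] There is a graph $\Gamma$ such that exactly one of $Z_w(\Gamma)$ and $Z_{M,n}(\Gamma)$ vanishes.
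\item[(ii)] There are graphs $\Gamma_e$ with $\#\Gamma_e\to\infty$ and $Z_{M,n}(\Gamma_e)>0$, such that
\[
\limsup_{e\to\infty}\frac{|\log Z_w(\Gamma_e)-\log Z_{M,n}(\Gamma_e)|}{n\cdot\#\Gamma_e}\geq\frac{\log q}{34}.
\]
\item[(iii)] If $Z_{R,n}=Z_{M,n}$ on all graphs, then there are graphs $\Gamma_e$ with $\#\Gamma_e\to\infty$ and $Z_{R,n}(\Gamma_e)>0$, such that
\[
\limsup_{e\to\infty}\frac1{n\cdot\#\Gamma_e}\log\frac{Z_{|r_n|}(\Gamma_e)}{Z_{R,n}(\Gamma_e)}\geq\frac{\log q}{17}.
\]
\end{itemize}
In particular, no statistical model satisfies \eqref{eq:problem}.
\end{thma}

The constants in (ii) and (iii) do not depend on $R$. So enlarging the spaces $V_i$ cannot make the error in (ii) small, and no choice of the bases removes the cancellations in (iii).

Let us be precise about the relation to the conjectures in \cite{Kontsevich}, which their author himself suspects to be false. The Master Conjecture of \emph{loc.~cit.} asks for a tensor functor from motivic correspondences to lattice operators, and it would imply \eqref{eq:problem}. The higher-dimensional Weil conjecture \cite[\S3.4, Conjecture 7]{Kontsevich} asks, in dimension three, for the equality \eqref{eq:problem} only on the tori $\Gamma=\bZ^2/\Lambda$. Theorem A falls short of disproving that conjecture in two respects. Our graphs are not tori, and for models with cancellations we prove only the lower bound (iii). Remark \ref{rem:limits} shows where the two restrictions enter.

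The main difficulty is that a model may encode the field redundantly. An element may have many encodings, an encoding may carry unfinished computations, and its meaning may depend on the rest of the graph. So we cannot argue with addition and multiplication tables. We argue instead with a long chain of operations. The proof has four steps:
\begin{itemize}
\item[(1)] Construct $M$ so that its partition functions count the solutions of arbitrary arithmetic circuits. Show that a polynomial of bounded degree over a suitable extension $E$ of $\FF_{q^n}$ is evaluated by a circuit with much fewer than $\log\#E$ gates. See Section \ref{sec:circuits}.
\item[(2)] Show that a product of small nondeterministic automata, which exchange little information, cannot compose such polynomials. See Section \ref{sec:automata}.
\item[(3)] Cut $\bZ/n\bZ$ into a bounded number of intervals, and cover the support of $r_n$ by polynomially many product sets. See Section \ref{sec:support}.
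\item[(4)] Using (1) and (3), attach to $w$ an automaton as in (2), and amplify one of its errors. See Section \ref{sec:proof}.
\end{itemize}

Step (2) is the heart of the argument, and it does not involve lattice models. The automata in the following statement are defined in Definition \ref{def:automaton}. Their set of states is a product of $b$ sets with at most $(\#E)^{1/4}$ elements each, and each transition relation is a union of at most $(\#E)^\delta$ product relations.

\begin{thmb}[see Theorem \ref{thm:automata}]
For every $b\geq1$ there are integers $k,T$ and a $\delta>0$ with the following property. If $E$ is a sufficiently large finite field, then no $(b,\delta)$-automaton accepts precisely those tuples $(x,g_1,\dots,g_T,y)$, with $x,y\in E$ and $g_t\in E[X]$ monic of degree $k$, for which $y=g_T\circ\dots\circ g_1(x)$.
\end{thmb}

Note that the product of the $b$ factors may have as many as $(\#E)^{b/4}$ states, and that we put no condition on the encodings of $x$ and $y$.

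\subsection*{Related work}

\subsubsection*{Fields and automata}
The closest earlier result known to us is the theorem of Khoussainov--Nies--Rubin--Stephan that no infinite integral domain has an automatic presentation \cite[Theorem 3.10]{KNRS}. Tsankov proved the same for the group $\bQ$ \cite{Tsankov}. There the words name the elements of the structure, and the proofs bound the growth of sets of short words under the operations. No such naming is given in our situation.

\subsubsection*{Products of automata}
Theorem B can be seen as a robust relative of the primality of finite simple groups in Krohn--Rhodes theory \cite{KrohnRhodes}. Its proof uses several standard devices: product sets and the splicing of computations from communication complexity \cite{KushilevitzNisan}, pointwise information as in \cite{Han}, and the $k$-wise independence of the values of a random polynomial \cite{WegmanCarter}.

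\subsubsection*{Sign problems}
In the language of physics, part (iii) of Theorem A says that point counting has an intrinsic sign problem. For obstructions of this kind in topological phases of matter, obtained by different methods, see Hastings \cite{Hastings} and Ringel--Kovrizhin \cite{RingelKovrizhin}.

\section{Notation}\label{sec:notation}

We fix the field $\FF_q$ and a generator $\theta$ of $\FF_q^\times$. For $n\geq1$ we put $L=\FF_{q^n}$ and $Q=q^n$, and we choose $\alpha\in L$ with $L=\FF_q[\alpha]$.

If a set is given as a product $A_1\times\dots\times A_b$, a \emph{box} in it is a product of subsets of the factors. For $A=\prod_jA_j$ we regard $A\times A$ as the product $\prod_j(A_j\times A_j)$. Thus a box in $A\times A$ is a product of relations on the $A_j$.

A labelling of the edges of a graph is \emph{admissible} for $w$ if its weight at every vertex is non-zero. All probability spaces are finite, and all their points have positive probability.

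\section{A motivic model for circuits}\label{sec:circuits}

In this section we construct the model $M$ of Theorem A and the circuits to which we apply it.

\subsection{Circuits}\label{sec:gates}
There are six types of gates. A gate of type $i$ has $\nu_i$ ports, numbered $1,\dots,\nu_i$ with the inputs first. To the type we attach a closed subscheme $Y_i\subseteq\bA^{\nu_i}$ and a prime $\ell_i>\nu_i$:
\[
\begin{array}{l|c|c|c|c}
\text{type}&\text{inputs}&\text{outputs}&\text{equations of }Y_i&\ell_i\\ \hline
\text{test}&1&0&y_1=0&2\\
\text{variable}&0&1&\text{none}&3\\
\text{copy}&1&2&y_1=y_2=y_3&5\\
\text{product}&2&1&y_1y_2=y_3&7\\
\text{sum}&2&1&y_1+y_2=y_3&11\\
\text{constant}&0&1&y_1=\theta&13
\end{array}
\]
A \emph{circuit} is a finite set of gates together with a set of wires. Each wire joins an output port to an input port, and each port lies on at most one wire. The remaining ports are \emph{external}, and the circuit is \emph{closed} if there are none. A \emph{solution} assigns to every gate of type $i$ a point of $Y_i(L)$, in such a way that the coordinates at the two ends of each wire agree.

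By a \emph{program} we mean a straight-line program with operations $+,-,\times$ and constants in $\FF_q$. Its \emph{size} is the total number of its operations, inputs and outputs. A program of size $s$ gives a circuit with $O_q(s)$ gates, in which every value of the inputs extends to exactly one solution. Indeed, all constants are obtained from $\theta$ and repeated values are copied. An unused value is \emph{discarded} by multiplying it by $0$ and applying a test.

\subsection{The model $M$}
Put
\[
X_1=\{\ast\}\sqcup\bigl(\{0,1\}\times\bA^1\bigr),\qquad X_2=\coprod_i\bigl(\bZ/\ell_i\bZ\times Y_i\bigr).
\]
For a point $\xi=(i,j,y)$ of $X_2$, put $\xi^+=(i,j+1,y)$ and
\[
(\mathrm{in}(\xi),\mathrm{out}(\xi))=
\begin{cases}
((0,y_j),(1,y_j))&\text{if $j$ is an output port of type $i$,}\\
((1,y_j),(0,y_j))&\text{if $j$ is an input port of type $i$,}\\
(\ast,\ast)&\text{if $j\notin\{1,\dots,\nu_i\}$.}
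\end{cases}
\]
Let $M\subseteq(X_1\times X_2)^2$ be the image of the closed immersion $\xi\mapsto(\mathrm{in}(\xi),\xi;\mathrm{out}(\xi),\xi^+)$.

To a closed circuit $C$ we attach a graph $\Gamma_C$. Each gate of type $i$ contributes a copy of $\bZ/\ell_i\bZ$, on which $\tau_2$ adds $1$ and whose elements $1,\dots,\nu_i$ are identified with the ports. The permutation $\tau_1$ exchanges the two ends of each wire and fixes all other vertices. So a wire corresponds to two edges of colour $1$. For a circuit which is not closed we use the same construction, with two dangling edges at each external port.

\begin{lm}\label{lm:count}
If $C$ is closed, then $Z_{M,n}(\Gamma_C)$ is the number of solutions of $C$.
\end{lm}

\begin{proof}
Consider an admissible labelling and a gate of type $i$. On its cycle we have $s_2(j)=(i',j_0+j,y)$ for some $i',j_0,y$. Hence $\ell_{i'}$ divides $\ell_i$, and $i'=i$. At a vertex fixed by $\tau_1$ we have $\mathrm{in}=\mathrm{out}$. Therefore $j_0+j\in\{1,\dots,\nu_i\}$ implies $j\in\{1,\dots,\nu_i\}$. As $0<\nu_i<\ell_i$ and $\ell_i$ is prime, this forces $j_0=0$. The labelling is thus determined by one point $y\in Y_i(L)$ for each gate. The conditions on the edges of colour $1$ say exactly that these points agree along the wires.
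\end{proof}

\subsection{Small circuits for polynomials}\label{sec:small}
Put $m=2^{\lfloor\sqrt n\rfloor}$. Choose a monic irreducible polynomial $\pi\in L[t]$ of degree $m$, and let $E=L[t]/(\pi)$. We identify $E$ with $L^m$ by the monomial basis. Thus $\log\#E=mn\log q$.

\begin{prop}\label{prop:small}
Fix $k\geq1$ and let $n$ be large. For every monic $g\in E[X]$ of degree $k$ there is a program of size $O_{q,k}(m\sqrt n\log n)$, with $m+1$ inputs and $m+1$ outputs, which sends $(\alpha,x)$ to $(\alpha,g(x))$ for all $x\in E$.
\end{prop}

\begin{proof}
We first compute from $\alpha$ the $(k+1)m$ elements of $L$ which describe $g$ and $\pi$. We use a table, as in Brauer's method for addition chains \cite{Brauer}. Let $l=\lfloor\log_qm\rfloor$, so that $l$ has order $\sqrt n$. The $q^l\leq m$ polynomials in $\alpha$ of degree $<l$ over $\FF_q$, together with $\alpha^l$, are computed in $O(m)$ operations. Every element of $L$ is a polynomial in $\alpha^l$ of degree $<\lceil n/l\rceil$ with coefficients in this table. By Horner's rule it costs $O(n/l)$ further operations. The total is $O(m\sqrt n)$.

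It remains to perform $k$ additions and at most $k$ multiplications in $E$. Over any commutative ring, the product of two polynomials of degree $<m$ and its remainder modulo a monic polynomial of degree $m$ are computed by a program of size $O(m\log m\log\log m)$; see \cite{CantorKaltofen} and \cite[Theorems 8.23 and 9.6]{GathenGerhard}. This is $O(m\sqrt n\log n)$.
\end{proof}

We denote the corresponding circuit by $C_g$.

\section{A lower bound for products of automata}\label{sec:automata}

In this section $E$ is any finite field and $N=\#E$. For given integers $k,T\geq1$, let $\cG$ be the set of monic polynomials of degree $k$ over $E$. An \emph{instance} is a triple $(x,\bg,y)$ with $x,y\in E$ and $\bg=(g_1,\dots,g_T)\in\cG^T$. It is \emph{true} if $y=g_T\circ\dots\circ g_1(x)$, and \emph{false} otherwise.

\begin{Def}\label{def:automaton}
A \emph{$(b,\delta)$-automaton} over $E$ consists of
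\begin{itemize}
\item a set $A=A_1\times\dots\times A_b$ with $\#A_j\leq N^{1/4}$ for all $j$,
\item for each $g\in\cG$, a relation $\rho(g)\subseteq A\times A$ which is a union of at most $N^\delta$ boxes,
\item arbitrary subsets $U_x,U'_y\subseteq A$ for $x,y\in E$.
\end{itemize}
It \emph{accepts} $(x,\bg,y)$ if there is an \emph{accepting path}, that is, a sequence $a_0,\dots,a_T\in A$ with $a_0\in U_x$, $a_T\in U'_y$ and $(a_{t-1},a_t)\in\rho(g_t)$ for $1\leq t\leq T$.
\end{Def}

Fix $b\geq1$, and put $\eta=1/100$ and $k=100(b+1)$. By Ramsey's theorem there is a $T$ such that for every colouring of the $4$-element subsets of $\{1,\dots,T\}$ with $102^{b+1}$ colours, some $7$-element subset has all its $4$-element subsets of one colour. Fix such a $T$, and put $\delta=\eta/T$.

\begin{thm}\label{thm:automata}
If $N$ is sufficiently large in terms of $b$, then every $(b,\delta)$-automaton over $E$ which accepts all true instances also accepts a false instance.
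\end{thm}

\begin{rem}
The proof occupies \S\ref{sec:information}--\ref{sec:deviation}. Its plan is as follows. Suppose that exactly the true instances are accepted, and take a random accepting path.
\begin{itemize}
\item[(1)] We measure the uncertainty $u_j$ about the current element of $E$ which remains after observing the first $j$ factors during an interval of time. It goes from about $1$ for $j=0$ to about $0$ for $j=b$, and drops by at most about $1/2$ at each step.
\item[(2)] By Ramsey's theorem, we find two disjoint intervals which give the same $u_j$ as an interval containing both.
\item[(3)] A random polynomial is applied between the two intervals. It carries much more information than a state does. This forces the two observations to be transversal, so that together they leave an uncertainty of at most about $\max(0,2u_j-1)$.
\end{itemize}
By (2) and (3), each $u_j$ is close to $0$ or to $1$. This contradicts (1).
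\end{rem}

\subsection{Pointwise information}\label{sec:information}
We assume from now on that $N^\eta\geq k^T$. For random variables $X,W$ let $h(X|W)$ be the random variable
\[
\omega\longmapsto-\log_N\Pr\bigl(X=X(\omega)\mid W=W(\omega)\bigr).
\]
It is non-negative, and $h(X,Y|W)=h(X|W)+h(Y|X,W)$. In particular, $h(Y|W)\leq h(X|W)$ if $Y$ is a function of $(X,W)$. If $X$ and $Y$ are independent given $W$, then $h(X|Y,W)=h(X|W)$.

\begin{lm}\label{lm:information}
Each of the following statements holds outside an event of probability at most $N^{-\eta}$.
\begin{itemize}
\item[(a)] $h(X|Y,W)\leq h(X|W)+\eta$.
\item[(b)] Let $S(W)$ be a set depending only on $W$, with at most $N^\gamma$ elements. If $X\in S(W)$, then $h(X|W)\leq\gamma+\eta$.
\item[(c)] If $Y$ takes at most $N^\gamma$ values, then $h(X|W)\leq h(X|Y,W)+\gamma+\eta$.
\end{itemize}
\end{lm}

\begin{proof}
(a): The expectation of $N^{h(X|Y,W)-h(X|W)}$ is at most $\sum_{x,y,w}\Pr(y,w)\Pr(x|w)=1$. Apply Markov's inequality.
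(b): Given $W$, the elements of $S(W)$ of conditional probability less than $N^{-\gamma-\eta}$ have total probability at most $N^{-\eta}$.
(c): We have $h(X|W)\leq h(X,Y|W)=h(Y|W)+h(X|Y,W)$. Apply (b) to $Y$.
\end{proof}

The next lemma expresses the transversality in step (3). It is essential that $Y$ and $x$ may depend on $g$ in any way. We postpone the proof to \S\ref{sec:deviation}.

\begin{lm}\label{lm:deviation}
Let $g$ be uniformly distributed in $\cG$, and let $W$ be independent of $g$. Let $Y$ be a random variable with at most $N^{b+\eta}$ values, let $x$ be a random element of $E$, and put $y=g(x)$. Fix $\gamma\geq0$. Outside an event of probability at most $2N^{-\eta}$,
\[
h(x,y|Y,W)\leq\gamma\quad\Longrightarrow\quad h(x|Y,W,g)\leq\max(0,\gamma-1)+3\eta.
\]
\end{lm}

\subsection{A random accepting path}\label{sec:path}
Assume that a $(b,\delta)$-automaton accepts exactly the true instances. Write $\rho(g)=\bigcup_{1\leq c\leq N^\delta}\rho(g,c)$, where the $\rho(g,c)$ are boxes, possibly empty.

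Choose $x_0\in E$ and $g_1,\dots,g_T\in\cG$ uniformly and independently, and put $x_t=g_t(x_{t-1})$. Each $x_t$ is uniformly distributed and independent of $(g_{t+1},\dots,g_T)$. For every value of $(x_0,\bg)$, fix one accepting path for $(x_0,\bg,x_T)$ and, for each $t$, a box $\rho(g_t,c_t)$ containing its $t$-th step. Keep only its end points $a_0,a_T$ and the tuple $\bc=(c_1,\dots,c_T)$. Note that $\bc$ takes at most $N^\eta$ values. Now choose $(a_1,\dots,a_{T-1})$ uniformly among all sequences satisfying
\[
(a_{t-1},a_t)\in\rho(g_t,c_t)\qquad(1\leq t\leq T).
\]
For $0\leq j\leq b$, let $a_t^j\in A_1\times\dots\times A_j$ be the tuple of the first $j$ coordinates of $a_t$.

\begin{lm}\label{lm:path}
Let $1\leq s<t\leq T$.
\begin{itemize}
\item[(i)] The conditional law of $(a^j_{s+1},\dots,a^j_{t-1})$ given $(x_0,\bg,a_s^j,a_t^j)$ depends only on $a_s^j$, $a_t^j$, $\bc$ and $g_{s+1},\dots,g_t$.
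\item[(ii)] For each value of $a_s$ there are at most $k^{T-s}$ possible values of $x_s$.
\end{itemize}
\end{lm}

\begin{proof}
(i): Condition in addition on all coordinates of the path other than those in question. As the $\rho(g,c)$ are boxes, we get the uniform law on the paths from $a_s^j$ to $a_t^j$ whose steps lie in the projections of $\rho(g_{s+1},c_{s+1}),\dots,\rho(g_t,c_t)$ to the first $j$ factors. This law depends only on the listed data.

(ii): Fix one outcome with the given value of $a_s$, and denote its variables with a prime. For any other outcome with $a_s=a'_s$, the sequence $a_0,\dots,a_s,a'_{s+1},\dots,a'_T$ is an accepting path for
\[
\bigl(x_0,(g_1,\dots,g_s,g'_{s+1},\dots,g'_T),x'_T\bigr).
\]
This instance is therefore true. So $x_s$ is a root of the fixed monic polynomial $g'_T\circ\dots\circ g'_{s+1}-x'_T$, which has degree $k^{T-s}$.
\end{proof}

For $0\leq j\leq b$ and $1\leq r<s<t<v\leq T$, put
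\[
u_j(r,s,t,v)=h\bigl(x_r\mid a_s^j,a_t^j,\bc,g_{r+1},\dots,g_{v-1}\bigr).
\]
Below we apply Lemmas \ref{lm:information} and \ref{lm:deviation} to tuples of the variables just introduced, with $\gamma\in\eta\bZ\cap[0,3]$. Let the indices in these applications run through all their possible values. The number of exceptional events which arise is bounded in terms of $b$. So for large $N$ there is an outcome outside all of them. \emph{We fix such an outcome and evaluate all the functions $h$ at it.}

\begin{lm}\label{lm:steps}
For all $r<s<t<v$, the numbers $u_j=u_j(r,s,t,v)$ lie in $[0,1+\eta]$ and satisfy
\[
u_0\geq1-2\eta,\qquad u_b\leq2\eta,\qquad u_{j-1}\leq u_j+\tfrac12+\eta\quad(1\leq j\leq b).
\]
\end{lm}

\begin{proof}
The bound $u_j\leq1+\eta$ follows from Lemma \ref{lm:information}(b). We have $h(x_r|g_{r+1},\dots,g_{v-1})=1$, so Lemma \ref{lm:information}(c) with $Y=\bc$ gives the bound for $u_0$. By Lemma \ref{lm:path}(ii), the data $a_s,g_{r+1},\dots,g_s$ leave at most $k^{T-s}k^{s-r}\leq N^\eta$ possibilities for $x_r$. Hence Lemma \ref{lm:information}(b) gives the bound for $u_b$. Finally, the $j$-th coordinates of $a_s$ and $a_t$ together take at most $N^{1/2}$ values, and the last inequality follows from Lemma \ref{lm:information}(c).
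\end{proof}

\subsection{A dichotomy}\label{sec:dichotomy}
Colour $\{r<s<t<v\}$ by the vector $(\lfloor u_j(r,s,t,v)/\eta\rfloor)_{0\leq j\leq b}$. By Lemma \ref{lm:steps} there are at most $102^{b+1}$ colours. Choose $t_1<\dots<t_7$ such that all $4$-element subsets of $\{t_1,\dots,t_7\}$ have the same colour.

\begin{prop}\label{prop:dichotomy}
For every $j$, the number $u=u_j(t_1,t_2,t_6,t_7)$ satisfies $u\leq5\eta$ or $u\geq1-10\eta$.
\end{prop}

\begin{proof}
Put $g=g_{t_4}$, $x=x_{t_4-1}$ and $y=x_{t_4}=g(x)$. Further put
\[
W=(g_t\colon t_1<t<t_7,\ t\neq t_4),\qquad Y=(a^j_{t_2},a^j_{t_3},a^j_{t_5},a^j_{t_6},\bc).
\]
Then $W$ is independent of $g$, and $Y$ takes at most $N^{b+\eta}$ values.

The variables on which we condition in $u_j(t_1,t_2,t_3,t_4)$ and in $u_j(t_4,t_5,t_6,t_7)$ are all part of $(Y,W)$. Moreover, $x$ is a function of $x_{t_1}$ and $g_{t_1+1},\dots,g_{t_4-1}$. Lemma \ref{lm:information}(a) and the choice of the $t_i$ therefore give
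\begin{align*}
h(x|Y,W)&\leq u_j(t_1,t_2,t_3,t_4)+\eta\leq u+2\eta,\\
h(y|x,Y,W)&\leq u_j(t_4,t_5,t_6,t_7)+\eta\leq u+2\eta.
\end{align*}
Hence $h(x,y|Y,W)\leq2u+4\eta$. Let $\gamma$ be the least multiple of $\eta$ which is at least $2u+4\eta$. By Lemma \ref{lm:deviation},
\begin{equation}\label{eq:upper}
h(x|Y,W,g)\leq\max(0,2u-1+5\eta)+3\eta.
\end{equation}

On the other hand, by Lemma \ref{lm:path}(i), the pair $(a^j_{t_3},a^j_{t_5})$ is independent of $x_{t_1}$ given $(a^j_{t_2},a^j_{t_6},\bc,W,g)$. Thus $u=h(x_{t_1}|Y,W,g)$. Given $x$ and $W$, there are at most $k^T\leq N^\eta$ possibilities for $x_{t_1}$. So Lemma \ref{lm:information}(b) gives
\[
u\leq h(x|Y,W,g)+h(x_{t_1}|x,Y,W,g)\leq h(x|Y,W,g)+2\eta.
\]
Together with \eqref{eq:upper} this yields $u\leq\max(5\eta,\,2u-1+10\eta)$, which is the claim.
\end{proof}

By Lemma \ref{lm:steps}, the sequence $u_j(t_1,t_2,t_6,t_7)$ starts with a value $\geq0.98$, ends with a value $\leq0.02$, and drops by at most $0.51$ at each step. By Proposition \ref{prop:dichotomy} it avoids the interval $(0.05,0.9)$. This is impossible. To complete the proof of Theorem \ref{thm:automata}, it remains to prove Lemma \ref{lm:deviation}.

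\subsection{Proof of Lemma \ref{lm:deviation}}\label{sec:deviation}
Put $\beta=\max(0,\gamma-1)$. For values $Y_0,W_0$ of $Y,W$, let $P(Y_0,W_0)\subseteq E^2$ be the set of values of $(x,y)$ whose probability given $(Y,W)=(Y_0,W_0)$ is at least $N^{-\gamma}$. If this condition has probability zero, let the set be empty. Then $\#P(Y_0,W_0)\leq N^\gamma$. For $f\in\cG$ put
\[
S(Y_0,W_0,f)=\{\xi\in E\colon(\xi,f(\xi))\in P(Y_0,W_0)\}.
\]

Fix $Y_0,W_0$, let $f$ be uniformly distributed in $\cG$, and let $\nu=\#S(Y_0,W_0,f)$. The values of $f$ at $k$ distinct points are independent and uniformly distributed. Counting ordered $k$-tuples of points of $P(Y_0,W_0)$ on the graph of $f$, we get
\[
\mathbb E\bigl[\nu(\nu-1)\cdots(\nu-k+1)\bigr]\leq N^{k\gamma}N^{-k}\leq N^{k\beta}.
\]
By Markov's inequality, $\Pr(\nu\geq k+N^{\beta+\eta})\leq N^{-k\eta}=N^{-b-1}$. Note also that $k+N^{\beta+\eta}\leq N^{\beta+2\eta}$.

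As $g$ is independent of $W$, we may apply this with $f=g$ for each value of $W$, and sum over the at most $N^{b+\eta}$ values $Y_0$. We find that outside an event of probability at most $N^{\eta-1}\leq N^{-\eta}$,
\[
\#S(Y_0,W,g)\leq N^{\beta+2\eta}\qquad\text{for all $Y_0$,}
\]
and in particular for $Y_0=Y$. If $h(x,y|Y,W)\leq\gamma$, then $x\in S(Y,W,g)$. We conclude by applying Lemma \ref{lm:information}(b) to the set $S(Y,W,g)$, replaced by the empty set whenever it has more than $N^{\beta+2\eta}$ elements. \qed

\section{Supports of the reduced weights}\label{sec:support}

Let $R$ be a super lattice model with bases $B_1,B_2$, and fix $b\geq1$. For $n\geq b$, divide $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_b$ of length at most $2n/b$. This gives a product decomposition $\cB^n=\prod_j\cB^{I_j}$.

\begin{prop}\label{prop:support}
There is a constant $C$ such that for all large $n$ the support of $r_n$ is a union of at most $n^C$ boxes.
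\end{prop}

Since the supertrace involves cancellations, it is not enough to record basis vectors of $V_3$ at the ends of the intervals. We record instead the partial products modulo a small prime, as in the usual fingerprinting protocol for equality (cf.\ \cite{KushilevitzNisan}).

\begin{proof}
Choose a homogeneous basis of $V_3$, and let $K\subseteq\bC$ be the field generated by the entries of the $R_\beta$. It is an extension of finite degree $f$ of a rational function field $\bQ(\mathbf t)$, where $\mathbf t=(t_1,\dots,t_d)$ and $d\geq0$. Let $\iota\colon K\to\Mat_f(\bQ(\mathbf t))$ be the regular representation. Apply $\iota$ to each entry of $R_\beta$ and multiply by a common denominator $\Delta\in\bZ[\mathbf t]$. We get square matrices $R'_\beta$ over $\bZ[\mathbf t]$ of size $f\dim V_3$, with
\begin{equation}\label{eq:integral}
\Sigma(R'_{\beta_1}\cdots R'_{\beta_n})=\Delta^n\,\iota\bigl(r_n(\beta_1,\dots,\beta_n)\bigr).
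\end{equation}
Here $\Sigma$ is the sum of the diagonal $f\times f$ blocks, with the signs of the supertrace.

For a suitable integer $C_1$, each entry of \eqref{eq:integral} is a polynomial of degree at most $C_1n$, and the absolute values of its coefficients have sum at most $C_1^n$. Suppose that $r_n(\beta_1,\dots,\beta_n)\neq0$. Then some entry has a non-zero value at some $z\in\{0,\dots,C_1n\}^d$. This value is an integer of size $\exp(O(n\log n))$. By Chebyshev's bound, the product of the primes up to $n^2$ is at least $\exp(cn^2)$ for some $c>0$. So for large $n$ the value is non-zero modulo some prime $\ell\leq n^2$.

Consider all tuples $(z,\ell,H_1,\dots,H_b)$, with $z,\ell$ in these ranges, where the $H_j$ are matrices over $\FF_\ell$ of size $f\dim V_3$ such that $\Sigma(H_1\cdots H_b)\neq0$. Their number is bounded by a power of $n$. To such a tuple attach the box of all $(\beta_1,\dots,\beta_n)$ satisfying
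\[
\prod_{i\in I_j}R'_{\beta_i}(z)\equiv H_j\pmod\ell\qquad(1\leq j\leq b).
\]
By \eqref{eq:integral} each of these boxes is contained in the support of $r_n$, and by the previous paragraph they cover it.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

Let $M$ be the model of Section \ref{sec:circuits}, and let $R$, $B_1$, $B_2$ and $w$ be as in the theorem. Put $D=\max(2,\dim V_1)$ and $b=\lceil32\log_qD\rceil$. Let $k,T,\delta$ be attached to $b$ as in Section \ref{sec:automata}. Let $m$ and $E$ be as in \S\ref{sec:small}, so that $N=\#E=q^{mn}$.

\subsection{The graphs attached to an instance}\label{sec:graphs}
We need two more circuits, whose sizes play no role.
\begin{itemize}
\item For $x\in E$, the circuit $C^{\rm in}_x$ has no inputs and $m+1$ outputs. It starts with a variable gate and tests whether its value is a root of the minimal polynomial of $\alpha$. It then runs a program which sends $\alpha$ to $(\alpha,x)$. It has exactly $n$ solutions, and $\Gal(L/\FF_q)$ permutes them transitively.
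\item For $y=(y_i)\in E=L^m$, the circuit $C^{\rm out}_y$ has $m+1$ inputs and one output. It runs a program which sends $(\alpha,x')$ to
\[
z=1-\prod_{i=1}^m\bigl(1-(x'_i-y_i)^{Q-1}\bigr).
\]
So $z=0$ if $x'=y$, and $z=1$ otherwise.
\end{itemize}
For an instance $J=(x,\bg,y)$, connect $C^{\rm in}_x,C_{g_1},\dots,C_{g_T},C^{\rm out}_y$ in this order. The resulting circuit has one output $z$ and exactly $n$ solutions. Programs commute with $\Gal(L/\FF_q)$. Hence in all the solutions $z=0$ if $J$ is true, and $z=1$ if $J$ is false.

We close this circuit in two ways. First, apply a test to $z$, and call the resulting graph $\Gamma(J)$. Second, for $e\geq1$, repeat the following $e$ times: copy $z$, multiply one copy by the output of a new variable gate, and apply a test to the product. At the end discard $z$. Call the resulting graph $\Gamma_e(J)$. Each repetition adds $5+3+7+2=17$ vertices, so that
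\begin{equation}\label{eq:size}
\#\Gamma_e(J)=17e+O_{n,J}(1).
\end{equation}
By Lemma \ref{lm:count},
\begin{equation}\label{eq:counts}
Z_{M,n}(\Gamma(J))=\begin{cases}n&\text{if $J$ is true,}\\0&\text{if $J$ is false,}\end{cases}
\qquad
Z_{M,n}(\Gamma_e(J))=\begin{cases}nQ^e&\text{if $J$ is true,}\\n&\text{if $J$ is false.}\end{cases}
\end{equation}

\subsection{The automaton attached to $w$}\label{sec:automaton}
Two consecutive circuits in the above chain are joined by $m+1$ wires, hence by $2(m+1)$ edges of colour $1$. The labellings of these edges form the set
\[
A=(B_1^n)^{2(m+1)}=\prod_{j=1}^bA_j,\qquad A_j=(B_1^{I_j})^{2(m+1)}.
\]
By the choice of $b$ we have $\#A_j\leq D^{8mn/b}\leq N^{1/4}$.

Let $U_x\subseteq A$ be the set of boundary values of the labellings of the graph of $C^{\rm in}_x$ which are admissible for $w$. In the same way, let $\rho(g)\subseteq A\times A$ be the set of boundary values of the admissible labellings of the graph of $C_g$.

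\begin{lm}\label{lm:automaton}
For large $n$, every $\rho(g)$ is a union of at most $N^\delta$ boxes.
\end{lm}

\begin{proof}
At each vertex of the graph of $C_g$, choose one of the boxes of Proposition \ref{prop:support}. The labellings which lie in the chosen box at every vertex are defined by separate conditions on their restrictions to $I_1,\dots,I_b$. So their boundary values form a box in $A\times A$. As $w$ and $r_n$ have the same support, $\rho(g)$ is the union of these boxes. By Proposition \ref{prop:small}, the logarithm of the number of choices is $O(m\sqrt n(\log n)^2)$, uniformly in $g$. This is $o(\log N)$.
\end{proof}

We now fix $n$ so large that Lemma \ref{lm:automaton} and Theorem \ref{thm:automata} apply. This bound does not depend on $w$. For \emph{any} choice of the sets $U'_y$ we obtain a $(b,\delta)$-automaton, and it either rejects a true instance or accepts a false one.

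\subsection{Comparison of the partition functions}
For (i), let $U'_y$ be the set of boundary values of the admissible labellings of the graph of $C^{\rm out}_y$ followed by a test. Then $J$ is accepted if and only if $\Gamma(J)$ has an admissible labelling. As $w\geq0$, this is equivalent to $Z_w(\Gamma(J))\neq0$. So (i) follows from \eqref{eq:counts}.

For (ii) and (iii), cut $\Gamma_e(J)$ at the inputs of $C^{\rm out}_y$. This gives
\[
Z_w(\Gamma_e(J))=\sum_{a\in A}\kappa_{x,\bg}(a)\,\kappa'_{y,e}(a),
\]
where $\kappa_{x,\bg}(a)$ and $\kappa'_{y,e}(a)$ are the partition functions of the two parts with boundary value $a$. Both are non-negative, and the first does not depend on $e$. It is positive if and only if there is a path $a_0,\dots,a_T=a$ with $a_0\in U_x$ and steps in $\rho(g_1),\dots,\rho(g_T)$. Put
\[
\lambda(J)=\limsup_{e\to\infty}\frac1e\log_QZ_w(\Gamma_e(J)),\qquad
\lambda_y(a)=\limsup_{e\to\infty}\frac1e\log_Q\kappa'_{y,e}(a).
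\]
As $A$ is finite and all terms are non-negative,
\[
\lambda(J)=\max\{\lambda_y(a)\colon\kappa_{x,\bg}(a)>0\},
\]
with $\max\varnothing=-\infty$. For a real number $\mu$, take $U'_y=\{a\colon\lambda_y(a)\geq\mu\}$. Then $J$ is accepted if and only if $\lambda(J)\geq\mu$. We conclude:
\begin{equation}\label{eq:alternative}
\text{there is a true $J$ with $\lambda(J)<\mu$, or a false $J$ with $\lambda(J)\geq\mu$.}
\end{equation}

By \eqref{eq:counts}, the analogue of $\lambda(J)$ for $Z_{M,n}$ is a limit. It equals $1$ if $J$ is true and $0$ if $J$ is false. Take $\mu=1/2$ in \eqref{eq:alternative}. In both cases the graphs $\Gamma_e=\Gamma_e(J)$ satisfy
\[
\limsup_{e\to\infty}\frac1e\bigl|\log Z_w(\Gamma_e)-\log Z_{M,n}(\Gamma_e)\bigr|\geq\frac{n\log q}2.
\]
Together with \eqref{eq:size}, this proves (ii).

Finally, assume that $Z_{R,n}=Z_{M,n}$, and take $w=|r_n|$ and $\mu=1$. By the triangle inequality, $Z_w\geq|Z_{R,n}|=Z_{M,n}$. So $\lambda(J)\geq1$ for every true $J$. By \eqref{eq:alternative} there is a false $J$ with $\lambda(J)\geq1$. For this instance, $Z_{R,n}(\Gamma_e(J))=n$ for all $e$, and (iii) follows from \eqref{eq:size}. This finishes the proof of Theorem A. \qed

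\begin{rem}\label{rem:limits}
Arbitrary graphs are used in Proposition \ref{prop:small}. There one wire selects an entry of a large table, so that the wiring of $C_g$ carries far more information than can pass between the intervals $I_j$. A torus has no such freedom. Positivity is used to deduce from $Z_w(\Gamma)=0$ that $\Gamma$ has no admissible labelling, and in the formula for $\lambda(J)$. For general weights, Theorem \ref{thm:automata} still produces labellings which correspond to no solution, but our argument does not exclude that their contributions cancel.
\end{rem}

\begin{thebibliography}{KNRS07}

\bibitem[Bom78]{Bombieri}
E.~Bombieri, \emph{On exponential sums in finite fields. II}, Invent. Math. \textbf{47} (1978), 29--39.

\bibitem[Bra39]{Brauer}
A.~Brauer, \emph{On addition chains}, Bull. Amer. Math. Soc. \textbf{45} (1939), 736--739.

\bibitem[CK91]{CantorKaltofen}
D.~G. Cantor and E.~Kaltofen, \emph{On fast multiplication of polynomials over arbitrary algebras}, Acta Inform. \textbf{28} (1991), 693--701.

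\bibitem[Dwo60]{Dwork}
B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem[GG13]{GathenGerhard}
J.~von zur Gathen and J.~Gerhard, \emph{Modern computer algebra}, third edition, Cambridge University Press, 2013.

\bibitem[Han03]{Han}
T.~S. Han, \emph{Information-spectrum methods in information theory}, Springer, 2003.

\bibitem[Has16]{Hastings}
M.~B. Hastings, \emph{How quantum are non-negative wavefunctions?}, J. Math. Phys. \textbf{57} (2016), 015210.

\bibitem[KNRS07]{KNRS}
B.~Khoussainov, A.~Nies, S.~Rubin and F.~Stephan, \emph{Automatic structures: richness and limitations}, Log. Methods Comput. Sci. \textbf{3} (2007); arXiv:cs/0703064.

\bibitem[Kon09]{Kontsevich}
M.~Kontsevich, \emph{Notes on motives in finite characteristic}, in: Algebra, arithmetic, and geometry: in honor of Yu.~I. Manin, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 213--247. Numbering as in arXiv:math/0702206.

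\bibitem[KR65]{KrohnRhodes}
K.~Krohn and J.~Rhodes, \emph{Algebraic theory of machines. I. Prime decomposition theorem for finite semigroups and machines}, Trans. Amer. Math. Soc. \textbf{116} (1965), 450--464.

\bibitem[KN97]{KushilevitzNisan}
E.~Kushilevitz and N.~Nisan, \emph{Communication complexity}, Cambridge University Press, 1997.

\bibitem[RK17]{RingelKovrizhin}
Z.~Ringel and D.~L. Kovrizhin, \emph{Quantized gravitational responses, the sign problem, and quantum complexity}, Sci. Adv. \textbf{3} (2017), e1701758.

\bibitem[Tsa11]{Tsankov}
T.~Tsankov, \emph{The additive group of the rationals does not have an automatic presentation}, J. Symbolic Logic \textbf{76} (2011), 1341--1351.

\bibitem[WC81]{WegmanCarter}
M.~N. Wegman and J.~L. Carter, \emph{New hash functions and their use in authentication and set equality}, J. Comput. System Sci. \textbf{22} (1981), 265--279.

\end{thebibliography}

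\end{document}
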